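\documentclass[11pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}[theorem]{}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\oB}{\overline{\B}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
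\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Mod}{Mod}

\newcounter{zlist}
\newenvironment{zlist}{\begin{list}{\rm(\arabic{zlist})}{
\usecounter{zlist}\leftmargin2.5em\labelwidth2em\labelsep0.5em
\topsep0.6ex\itemsep0.3ex}}{\end{list}}
\newcounter{blist}
\newenvironment{blist}{\begin{list}{{\rm(\alph{blist})}}{
\usecounter{blist}\leftmargin2.5em\labelwidth2em\labelsep0.5em
\topsep0.6ex\itemsep0.3ex}}{\end{list}}

\begin{document}

\title[Hopf actions on reduced algebras]{The Fundamental Theorem for \\ Hopf actions on reduced algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

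\begin{abstract}
By a theorem of Kharchenko, a finite group acting on a nonzero ring without nilpotent
elements, with or without unit, has nonzero fixed points in every characteristic.
We prove this for all finite dimensional Hopf algebras and, more generally, for
algebras in any finite tensor category. This includes weak Hopf algebras over
algebraically closed fields. The result is part of a Fundamental Theorem for relative
Hopf modules which assumes neither semisimplicity nor a Galois condition.
It follows that a domain with an action of a finite dimensional Hopf algebra is an Ore
domain, or satisfies a polynomial identity, if and only if its invariants do.
We also obtain the Galois correspondence for outer actions with trivial extended
centroid, with no assumption on the coradical.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Fundamental Theorem for Hopf modules says that such a module can be recovered from
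its coinvariants. It has been extended to weak Hopf algebras by B\"ohm et al.\ \cite{BNS},
and to weak braided Hopf monads on Cauchy complete categories by Mesablishvili and
Wisbauer \cite{MW}. In these results the Hopf object acts on itself. The present paper asks
what the invariants remember when it acts on another algebra.

Recall that for a finite dimensional Hopf algebra $H$ over a field $k$ and an $H$-module
algebra $A$ with invariants $T=A^H$, one has the diagram
\begin{equation}\label{dia}
\xymatrix@C=1in{
\Mod\text{-}T \ar@<.6ex>[r]^{K\,=\,-\ot_TA} \ar[dr]_{-\ot_TA} &
\A \ar@<.6ex>[l]^{\ol K\,=\,(-)^H} \ar[d]^{\text{forget}}\\
& \Mod\text{-}A,}
\end{equation}
where $\A\simeq\Mod\text{-}(A\# H)$ is the category of relative Hopf modules and $\ol K$
is right adjoint to the comparison functor $K$. For $A=H^*$, the functor $K$ is an
equivalence by the classical Fundamental Theorem. In general $\ol K$ may annihilate a
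nonzero ideal of $A$. This happens even for a finite group acting on a prime algebra in
positive characteristic (see \cite[Chapter 1]{Mo80}).

Kharchenko \cite{Kh75} showed that for groups this cannot happen if $A$ has no nilpotent
elements. His theorem was carried over to Lie algebras by Bergen \cite{Be} and by Beidar and
Grzeszczuk \cite{BG}, and to Hopf algebras with cocommutative coradical by Beidar and
Torrecillas \cite{BT}. For general coradicals, the results known to us put finiteness
conditions on $A$. For instance, Skryabin \cite{Sk15} treats semisimple $H$ acting on
noetherian algebras, and Etingof \cite{Et} treats algebras which are finite over their
centre. We refer to the survey \cite{Sk19} for more information. Our aim is to remove all
such conditions and to prove (Theorem \ref{invariants}):

\smallskip
{\em Let $H$ be any finite dimensional Hopf algebra and $A$ an $H$-module algebra without
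nonzero nilpotent elements. Then every nonzero $H$-stable subalgebra of $A$, with or without
unit, contains a nonzero invariant.}
\smallskip

As far as we know, this was open even for domains. The earlier proofs put the operators of $H$ into a
normal form in terms of automorphisms and skew derivations, and no such form is available for
arbitrary $H$. We use only the duals and the projective objects in the category of
$H$-modules, so the proof works in every finite tensor category.

Section \ref{Prel} fixes notation, and Section \ref{Fin} provides an auxiliary finiteness
statement for module categories. Its proof uses an averaging argument adapted from Skryabin
\cite{Sk07} and from Coulembier, Stroi\'nski and Zorman \cite{CSZ}.

In Section \ref{Bim} we consider bimodules over $A\#H$ modulo those annihilated by large
ideals of $A$. In this category every ideal of $A\#H$ is a quotient of a twisted copy of
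$A\#H$ (Proposition \ref{generic}). This replaces the normal form, and it is a counterpart of
the use of Martindale quotients in Kharchenko's theory. In Section \ref{Red} we deduce that
the annihilator of $A$ in $A\#H$ is a semiprime ideal whenever $A$ is reduced.

The Fundamental Theorem \ref{main} shows that, for $H$-semiprime $A$, this annihilator is
semiprime precisely when $T$ is semiprime and meets all nonzero stable right ideals. In that
case the functors in (\ref{dia}) become mutually inverse after factoring out the annihilator
and localising at two ideals with zero annihilator.

Section \ref{Dom} applies this to a domain $A$. We show that $A$ is an Ore domain, or a PI
algebra, if and only if $T$ is, and that $A$ is a finite $T$-module when $T$ is noetherian.
For groups these facts are due to Kharchenko and to Farkas and Snider (see \cite{Mo80},
\cite{FS}); for polynomial identities and pointed $H$ see \cite{GH}.

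Finally, Section \ref{Gal} gives a bijection between the coideal subalgebras of $H$ and the
closed subrings between $T$ and $A$, provided the action is outer. For pointed $H$, a
correspondence of this kind was established by Masuoka and Yanai \cite{MY}, building on
\cite{Mi}. They allow any extended centroid, while we allow any $H$ but require the extended
centroid to be $k$. Some of the papers quoted above also deal with infinite dimensional Hopf
algebras acting through a finite dimensional algebra. That case is not covered here.

\section{Preliminaries}\label{Prel}

Throughout, $k$ is an arbitrary field, and all categories and functors are $k$-linear.
Universes are enlarged when a construction requires a small category.

\begin{thm}\label{ftc}{\bf Finite tensor categories.} \em
Let $(\C,\ot,\I)$ be a {\em finite tensor category}, that is, a rigid monoidal category with
$\End(\I)=k$ which is equivalent to the category of finite dimensional modules over a finite
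dimensional algebra. The duals of $V$ come with evaluations $V^*\ot V\to\I$ and
$V\ot{}^*V\to\I$. We use the following facts from \cite[Chapters 3, 4, 6]{EGNO}.

The tensor product is exact and $\I$ is simple. The projective objects coincide with the
injective ones, and they are stable under duals and under tensoring with any object.
Let $P_1,\dots,P_s$ be the indecomposable projectives and put $P=\bigoplus_iP_i$. Then $\I$ is
a subobject and a quotient of $P$, and both $P^*$ and $P\ot P$ are projective generators.
The Frobenius--Perron dimension $d$ is additive on exact sequences, multiplicative, and
positive on nonzero objects.

Let $L_i$ be the top of $P_i$. Choose positive numbers $r_i$ proportional to
$d(L_i)/\dim_k\End(L_i)$ with $\sum_ir_id(P_i)=1$. Then $\sum_ir_i\dim_k\Hom(P_i,-)$ is a
multiple of $d$. From $\Hom(P_i\ot V,Y)=\Hom(P_i,Y\ot V^*)$ we get, in the real split
Grothendieck group of projectives,
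\begin{equation}\label{regular}
\textstyle\sum_ir_i\,[P_i\ot V]=d(V^*)\sum_ir_i\,[P_i].
\end{equation}
Applying $d$ shows that $d(V^*)=d(V)$.

We write $\hC$ for the ind-completion of $\C$ and $\C^{\rm rev}$ for $\C$ with the reversed
tensor product. The Deligne product $\C\boxtimes\C^{\rm rev}$ is a finite tensor category with
projective generator $P\boxtimes P$ (see \cite[Section 4.6]{EGNO}, and \cite{CEOP} for
imperfect fields). If $\C$ consists of the finite dimensional left modules over a Hopf
algebra $H$, this product is given by $H\ot H^{\rm cop}$.
\end{thm}

\begin{thm}\label{modcat}{\bf Module categories.} \em
By a {\em $\C$-module category} we mean an abelian category $\M$ with an action
$\ot:\C\times\M\to\M$ which is exact in both variables. No finiteness is assumed. The functor
$V\ot-$ has left adjoint $V^*\ot-$ and right adjoint ${}^*V\ot-$. For $X,Y\in\M$, the internal
Hom $[X,Y]\in\hC$ is defined by
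$$\Hom(V,[X,Y])=\Hom(V\ot X,Y),\qquad V\in\C.$$
It is left exact in $Y$, and $[X,V\ot Y]=V\ot[X,Y]$. There is an associative composition
$[Y,Z]\ot[X,Y]\to[X,Z]$ compatible with this identification. For subobjects
$F\subseteq[Y,Z]$ and $B\subseteq[X,Y]$, we denote the image of $F\ot B$ by $FB$.

If $Y$ is simple, a nonzero subobject $B\subseteq[X,Y]$ in $\C$ gives an epimorphism
$B\ot X\to Y$. Hence
\begin{equation}\label{domain}
FB\ne0\quad\text{whenever $F\neq0$, $B\ne0$ and $Y$ is simple.}
\end{equation}

The {\em support} $\supp J$ of a subobject $J\subseteq V\ot Y$ is the image of the adjoint
morphism $V^*\ot J\to Y$. It is the smallest $Y'\subseteq Y$ with $J\subseteq V\ot Y'$.
\end{thm}

\begin{thm}\label{pro}{\bf Pro-objects.} \em
The opposite of $\Pro(\M)$ is the Grothendieck category ${\rm Ind}(\M^{\rm op})$
(see \cite[Section 8.6]{KS}). Thus cofiltered limits in $\Pro(\M)$ are exact, and $\M$ is a full
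exact subcategory. Every pro-subobject of $X\in\M$ is a filtered intersection of subobjects
lying in $\M$, and a filtered intersection of nonzero pro-subobjects of $X$ is nonzero.
In particular, every nonzero $X\in\M$ has a simple pro-subobject. The action of $\C$ extends to
$\Pro(\M)$ and preserves limits.

If $S\in\Pro(\M)$ is simple, then {\em every nonzero subobject of $V\ot S$ has a simple
subobject}. Indeed, for a chain of nonzero subobjects $Y_\alpha\subseteq V\ot S$, the morphisms
$V^*\ot Y_\alpha\to S$ are epimorphisms. So is their limit, whence $\bigcap Y_\alpha\ne0$ and
Zorn's lemma applies.
\end{thm}

\begin{thm}\label{algebras}{\bf Algebras.} \em
Let $A$ be a unital algebra in $\hC$. Ideals and right ideals of $A$ are understood to be
subobjects in $\hC$. We write $\A$ for the $\C$-module category of right $A$-modules in $\hC$.
The {\em invariants} of $N\in\A$ are $\Hom(\I,N)=\Hom_\A(A,N)$, and
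$$T=\Hom(\I,A)=\End_\A(A)$$
is the {\em algebra of invariants}. We call $A$ {\em semiprime} if it has no nonzero nilpotent
ideal. In that case a product of ideals is zero if and only if their intersection is zero.

An algebra, with or without unit, is {\em reduced} if $BB\ne0$ for each nonzero subobject $B$.
In a reduced algebra, $BB'=0$ implies $(B'B)^2=0$ and so $B'B=0$. Then $B'(BA)=0$ and
therefore $BAB'=0$. This shows that
\begin{equation}\label{insert}
B_1B_2\cdots B_m=0\quad\Longrightarrow\quad (AB_1A)(AB_2A)\cdots(AB_mA)=0 .
\end{equation}

For the category of modules over a finite dimensional Hopf algebra $H$, algebras in $\hC$ are
$H$-module algebras, $T=A^H$, and semiprime means $H$-semiprime. Every $H$-module algebra without
nonzero nilpotent elements is reduced. The category $\A$ is that of right $A\#H$-modules,
via $n\cdot h=S^{-1}(h)n$. Passing to $\C^{\rm rev}$ gives the left-hand versions.
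\end{thm}

\section{Finiteness in module categories}\label{Fin}

In this section $\M$ is any $\C$-module category. For $X\in\M$, let $\langle X\rangle$ be the full
subcategory of subquotients of the objects $V\ot X$ with $V\in\C$.

\begin{lemma}\label{socle}
For each simple $S_0\in\M$ there is a simple $S\in\M$ with $[S,S_0]\ne0$ such that the
semisimple subobjects of $P\ot S$ of finite length have bounded length.
\end{lemma}
\begin{proof}
Assume the contrary and put $F_0=\I\subseteq[S_0,S_0]$. For $j\ge1$ we construct simple objects $S_j$ and
nonzero subobjects $B_j\subseteq[S_j,S_{j-1}]$ in $\C$. Given these, put
$$F_j=F_{j-1}B_j\subseteq[S_j,S_0],\qquad W_j=\Hom(\I,P\ot F_j)\subseteq\Hom(S_j,P\ot S_0),$$
and let $Z_j\subseteq P\ot S_0$ be the sum of the images of the morphisms in $W_j$. By
(\ref{domain}), $F_j\ne0$. The object $Z_j$ is semisimple of finite length since $W_j$ is finite
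dimensional. The choices will be made so that the sum of the $Z_j$ is direct.

Suppose the construction is done up to $j-1$. Put $Z=Z_1\oplus\dots\oplus Z_{j-1}$ and
$c=\dim_k\Hom(P^*,F_{j-1}\ot P^*)$. By assumption, $P\ot S_{j-1}$ has a semisimple subobject
of length greater than $c$ times the length of $Z$. So there is a simple $S_j$, with division
ring $D=\End(S_j)$, such that
$$\dim_D\Hom(S_j,P\ot S_{j-1})>c\cdot\dim_D\Hom(S_j,Z).$$
Choose a $D$-linear projection $\pi:\Hom(S_j,P\ot S_0)\to\Hom(S_j,Z)$. An element $b$ of
$\Hom(S_j,P\ot S_{j-1})=\Hom(P^*,[S_j,S_{j-1}])$ induces
$$m_b:F_{j-1}\ot P^*\longrightarrow[S_j,S_0].$$
For $w:P^*\to F_{j-1}\ot P^*$, the composite $m_bw$ is an element of $\Hom(S_j,P\ot S_0)$ which
depends $D$-linearly on $b$. By the inequality above, there is $b\ne0$ with $\pi(m_bw)=0$
for all $w$. Let $B_j$ be the image of $b$. Then $F_j$ is the image of $m_b$ and, $P^*$ being
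projective, $W_j=\Hom(P^*,F_j)$ consists of the morphisms $m_bw$. Hence $\pi$ vanishes on
$W_jD=\Hom(S_j,Z_j)$, which gives $Z_j\cap Z=0$.

Now fix $m$. Regard $W_j\ot\I$ as a subobject of $P\ot F_j$. Its support is $F_j$, because $P^*$
is a generator, and it lies in $[S_j,Z_j]$. Therefore, for $j\le m$,
$$J_j=(W_j\ot\I)B_{j+1}\cdots B_m\subseteq(P\ot F_m)\cap[S_m,Z_j]$$
has support $F_m$, so that $d(P)\,d(J_j)\ge d(F_m)$. The sum of the $J_j$ is direct since that of the
$Z_j$ is. Thus $m\,d(F_m)\le d(P)^2d(F_m)$, which is absurd for large $m$.
\end{proof}

\begin{proposition}\label{finite}
Let $0\ne X\in\M$. Suppose there are $U\in\C$ and a morphism $U\ot X\to X$ whose restriction to
$U\ot Y$ is an epimorphism for every nonzero $Y\subseteq X$. (This holds with $U=\I$ if $X$ is
simple.) Then each object of $\langle X\rangle$ has finite length, and is both a subobject and a
quotient of some $V\ot X$.
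\end{proposition}
\begin{proof}
We work in $\Pro(\M)$. Let $S_0$ be a simple subobject of $X$. It is a filtered intersection of
nonzero subobjects from $\M$, so $U\ot S_0\to X$ is an epimorphism.

Let $S_1$ be an object given by Lemma \ref{socle}. The relation $[S'',S']\ne0$ on simple objects is
transitive by (\ref{domain}), and it means that $S''$ embeds in $P\ot S'$. Only finitely many
isomorphism classes of simple objects embed in $P\ot S_1$. Among them choose $S$ minimal for this
preorder. Then $[S,S_0]\neq0$ and
\begin{equation}\label{back}
[S',S]\ne0\ \Longrightarrow\ [S,S']\ne0\qquad\text{for all simple }S'.
\end{equation}
Each $V\ot S$ embeds in a finite sum of copies of $P\ot S_1$. Consequently
$\End(P\ot S)=\Hom(S,{}^*P\ot P\ot S)$ is finite dimensional on the right over $\End(S)$, and is
thus a right artinian ring. So the category $\PP$ of summands of finite sums of copies of $P\ot S$
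is a Krull--Schmidt category with nilpotent radical $\fr$. It is stable under $\C$.

We claim that {\em for every morphism $f$ in $\PP$, the morphism $P\ot f$ is a direct sum of an
isomorphism and a zero morphism}. Let $\ell(Y)$ be the number of indecomposable summands of
$Y\in\PP$ and put $\tau(Y)=\sum_ir_i\,\ell(P_i\ot Y)$. This is positive for $Y\ne0$. Each
morphism $g$ in $\PP$ is isomorphic to $1_Y\oplus g'$ with $g'\in\fr$, and $Y$ is unique up to
isomorphism. Put
$$\mu(g)=\tau(Y),\qquad\ol\mu(g)=\textstyle\sum_ir_i\,\mu(P_i\ot g).$$
Both functions are additive on direct sums. By (\ref{regular}),
$\tau(V\ot Y)=d(V)\tau(Y)$ and $\ol\mu(V\ot g)=d(V)\ol\mu(g)$. It follows that
$\ol\mu(1_Y)=\tau(Y)$ and $\ol\mu(g)=\mu(g)+\ol\mu(g')$. Therefore
$$\ol\mu(f)=\textstyle\sum_ir_i\,\ol\mu(P_i\ot f)=\ol\mu(f)+\sum_ir_i\,\ol\mu\bigl((P_i\ot f)'\bigr).$$
So $g=(P_i\ot f)'$ satisfies $\ol\mu(g)=0$, that is, $Q\ot g\in\fr$ for all projective $Q\in\C$.
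Suppose $g\ne0$. After adding a zero morphism, $g$ is an endomorphism of some $Q_0\ot S$ with $Q_0$
projective. Its adjoint $h:S\to V\ot S$, where $V={}^*Q_0\ot Q_0$, is a monomorphism and factors
through ${}^*Q_0\ot g$. Then the morphisms $P\ot V^{\ot j}\ot h$, $j\ge0$, form an infinite
composable sequence of monomorphisms in $\fr$. This contradicts the nilpotence of $\fr$ and proves
the claim.

Let $\G$ consist of the objects $Z$ with $P\ot Z\in\PP$. It contains $S$ and is stable under $\C$.
By the claim, $\G$ is closed under kernels and cokernels, and $\ell(P\ot P\ot-)$ is additive on
its short exact sequences. Each $Z\in\G$ is a subobject and a quotient of $P\ot Z\in\PP$.

By \ref{pro}, every nonzero subobject of $Z\in\G$ has a simple subobject $S'$, and $[S',S]\ne0$.
By (\ref{back}), $S'$ is the image of a morphism $V\ot S\to Z$, so $S'\in\G$. Passing to
$Z/S'$ and using induction on $\ell(P\ot P\ot Z)$, we see that $Z$ has finite length and that all its
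subobjects and quotients lie in $\G$.

Since $S_0$ is a quotient of some $V\ot S$, we obtain $S_0\in\G$, $X\in\G$ and
$\langle X\rangle\subseteq\G$. Finally, $S$ embeds in $P\ot X$, so the claim shows that
$P\ot P\ot S$ is a summand of $P\ot P\ot P\ot X$. Thus each object of $\PP$ is a summand of some
$V\ot X$, and the assertion follows.
\end{proof}

If $S$ and $S'$ are simple and $S'\in\langle S\rangle$, then $S'$ embeds in some $V\ot S$.
Hence $S$ is a quotient of $V^*\ot S'$ and $\langle S'\rangle=\langle S\rangle$.

\begin{corollary}\label{semisimple}
If $S\in\M$ is semisimple of finite length, then every object of $\langle S\rangle$ embeds in
some $V\ot S$.
\end{corollary}
\begin{proof}
For the simple summands $S_i$ of $S$, two categories $\langle S_i\rangle$ either coincide or have
no simple object in common. Hence a subquotient of $V\ot S$ is a direct sum of objects from these
categories, and Proposition \ref{finite} applies to each summand.
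\end{proof}

\begin{corollary}\label{uniform}
If $X\in\M$ is uniform, then $V\ot X$ has finite uniform dimension.
\end{corollary}
\begin{proof}
In $\Pro(\M)$, let $S$ be the intersection of all nonzero subobjects of $X$ from $\M$. By \ref{pro},
$S$ is nonzero and lies in each nonzero pro-subobject of $X$, so it is simple. A pro-subobject of $X$
belonging to $\langle S\rangle$ embeds in a sum of copies of $P\ot S$. Being uniform, it embeds in
$P\ot S$. So there is a largest such pro-subobject $X_0$.

Let $S'\subseteq V\ot X$ be simple. Its support is a quotient of $V^*\ot S'$ and contains $S$. Thus
$\langle S'\rangle=\langle S\rangle$, the support lies in $X_0$, and $S'\subseteq V\ot X_0$. The
uniform dimension of $V\ot X$ is therefore at most the length of $V\ot X_0$.
\end{proof}

\section{Bimodule functors}\label{Bim}

From now on $A$ is a nonzero semiprime unital algebra in $\hC$.

\begin{thm}\label{ideals}{\bf The ring $\Lambda$ and its ideals.} \em
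Let $\F\subseteq\A$ be the full subcategory of the modules $Q\ot A$ with $Q\in\C$ projective. These
are finitely generated projective objects, and $P\ot A$ is a generator. Hence
$\A\simeq\Mod\text{-}\Lambda$ for $\Lambda=\End_\A(P\ot A)$. In the Hopf case, $\Lambda$ is Morita
equivalent to $A\#H$.

The $\Lambda$-bimodules correspond to the objects of the category $\B$ of functors $\F\to\A$.
The regular bimodule corresponds to the inclusion $\iota:\F\to\A$, and the ideals of $\Lambda$
correspond to the subfunctors $\fk\subseteq\iota$. The product of a module $N\in\A$ with such an
ideal is
$$\fk N=\textstyle\sum\,\{g(\fk(Y))\mid Y\in\F,\ g:Y\to N\}.$$
This operation preserves images and sums. For $F\in\B$ we put $(\fk F)(Y)=\fk(F(Y))$; in particular,
this defines the product of two subfunctors of $\iota$.

We shall need two kinds of ideals. The {\em annihilator} $\fn$ of the module $A$ is given by
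$\fn(Y)=\bigcap\{\ker g\mid g:Y\to A\}$, and we write $\oL=\Lambda/\fn$. For a right ideal $L$ of
$A$, put
$$\sZ^L(Y)=\textstyle\sum\,\{g(L)\mid g:A\to Y\},\qquad \sZ=\sZ^A.$$
Note that $\fk\sZ=\sZ^{\fk A}$. In particular, $\fn\sZ=0$.
\end{thm}

\begin{thm}\label{actions}{\bf Twisting.} \em
The category $\C$ acts on $\B$ from both sides by
$$(V\la F)(Y)=V\ot F(Y),\qquad(F\ra V)(Y)=F(V\ot Y).$$
These actions commute and are exact in each variable, because an exact sequence in $\C$ splits after
tensoring with a projective object. So $\B$ is a module category over $\C\boxtimes\C^{\rm rev}$.
Clearly $V\la\iota=\iota\ra V$ and $\fk(F\ra V)=(\fk F)\ra V$.

For an ideal $I$ of $A$, define $F_I\subseteq F$ by
$$F_I(Y)=\textstyle\sum\,\{\im F(f)\mid f:Y'\to Y\text{ in $\F$ with image in }YI\}.$$
Then $\iota_I(Y)=YI$ and $\iota_IN=NI$. The assignment $F\mapsto F_I$ is functorial and preserves
epimorphisms. Moreover,
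\begin{equation}\label{rules}
\begin{array}{c}
(F_J)_I=F_{IJ},\qquad \fk_I=\fk\,\iota_I,\qquad(\fk F)_I=\fk(F_I),\\[1mm]
(V\la F)_I=V\la F_I,\qquad(F\ra V)_I=F_I\ra V.
\end{array}
\end{equation}
The first equality uses the projectivity of the objects of $\F$. The last one holds since a morphism
$Y'\to V\ot YI$ factors through $V\ot f$, where $f:V^*\ot Y'\to YI$ is its adjoint.
\end{thm}

\begin{lemma}\label{hull}
Let $\fk\subseteq\iota$. The image of $P^*\la\fk\ra P$ under the evaluation
$P^*\la\iota\ra P=(P^*\ot P)\la\iota\to\iota$ is $\iota_J$ for an ideal $J$ of $A$, and
$\fk\subseteq\iota_J$.
\end{lemma}
\begin{proof}
For $Y$ of the form $V\ot A$ with $V\in\C$, let $\fk^+(Y)\subseteq Y$ be the support of
$\fk(P\ot Y)\subseteq P\ot Y$. This is functorial in $Y$, and on $\F$ it is the image in question.
For every projective $Q$ we have $\fk(Q\ot Y)\subseteq Q\ot\fk^+(Y)$, as $Q$ is a summand of some $P^m$.
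Taking $Q=P\ot V$ gives $\fk^+(V\ot Y)\subseteq V\ot\fk^+(Y)$. Therefore the coevaluation
$Y\to{}^*V\ot V\ot Y$ maps $\fk^+(Y)$ into ${}^*V\ot\fk^+(V\ot Y)$. By adjunction this is the reverse
inclusion, so
$$\fk^+(V\ot Y)=V\ot\fk^+(Y).$$
Put $J=\fk^+(A)$. For $W\subseteq A$ in $\C$, the multiplication $W\ot A\to A$ is a morphism in $\A$,
and it maps $\fk^+(W\ot A)=W\ot J$ into $J$. Thus $J$ is an ideal, $\fk^+=\iota_J$ on $\F$, and
$\fk(Q\ot A)\subseteq Q\ot J$.
\end{proof}

\begin{thm}\label{filter}{\bf Localisation.} \em
Let $\cF$ be a set of nonzero ideals of $A$ which contains $A$, is closed under products, and is
maximal with these properties. As $A$ is semiprime, {\em any given nonzero ideal belongs to such a
set}. If $J\notin\cF$ is an ideal, then by maximality some product of copies of $J$ and members of
$\cF$ vanishes. Hence
\begin{equation}\label{dichotomy}
\text{either $J\in\cF$, or $J\cap I=0$ for some $I\in\cF$.}
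\end{equation}

Call $F\in\B$ {\em negligible} if $F_I=0$ for some $I\in\cF$. By (\ref{rules}), the negligible functors
form a Serre subcategory stable under both actions. Let $\oB$ be the quotient category. It is again a
module category over $\C\boxtimes\C^{\rm rev}$, and $\iota\ne0$ in $\oB$.

A morphism $F\to G$ in $\oB$ is represented by a natural transformation $F_I\to G/G'$, with $I\in\cF$
and $G'$ negligible. It follows from (\ref{rules}) that, for each $\fk\subseteq\iota$, the assignment
$F\mapsto\fk F$ defines a subfunctor of the identity of $\oB$ which preserves epimorphisms.
\end{thm}

\begin{lemma}\label{negligible}
\begin{zlist}
\item If $\fk\subseteq\iota$ and $\fk_I=0$, then $\fk\subseteq\iota_J$ for an ideal $J$ with $J\cap I=0$.
\item If $L$ is a right ideal with $AL\in\cF$, then $\sZ^L$ is not negligible.
\item Let $G$ be a subfunctor of $\iota\ra V$ or, provided $\fn$ is a semiprime ideal, of
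$(\iota/\fn)\ra V$. Then every morphism $F\to G$ in $\oB$ is represented by a natural transformation
$F_I\to G$ with $I\in\cF$.
\end{zlist}
\end{lemma}
\begin{proof}
(1) Take $J$ from Lemma \ref{hull}. Since $\iota_J$ is a quotient of $P^*\la\fk\ra P$, we get
$\iota_{IJ}=(\iota_J)_I=0$, so $IJ=0$.

(2) Otherwise $\sZ^L\subseteq\iota_J$ with $J\cap I=0$ for some $I\in\cF$. The morphism $A\to P\ot A$
induced by an embedding $\I\to P$ shows that $L\subseteq J$. Then $I\cdot AL=0$, which is impossible.

(3) It suffices to show that each negligible $G'\subseteq G$ satisfies $G'\cap G_J=0$ for some
$J\in\cF$. For then a natural transformation $F_I\to G/G'$ maps $(F_I)_J$ into a copy of $G_J$.

This property holds for $\iota$ by (1). Suppose that $\fn$ is semiprime, $\fn\subseteq\fk$ and
$\fk_J\subseteq\fn$. Then $\fl=\fk\cap(\iota_J+\fn)$ satisfies
$\fl\,\fl\subseteq\fk_J+\fn=\fn$, so $\fl=\fn$. Hence the property holds for $\iota/\fn$. It clearly
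passes to subfunctors. It also passes from $G$ to $G\ra V$, since a negligible $G'\subseteq G\ra V$
lies in $G''\ra V$, where $G''$ is the negligible image of $G'\ra{}^*V\to G$.
\end{proof}

\begin{proposition}\label{generic}
In $\oB$, every subquotient of an object $\iota\ra W$ has finite length and is a quotient of some
$\iota\ra V$.
\end{proposition}
\begin{proof}
Let $\fk\subseteq\iota$ be non-negligible and let $J$ be the ideal from Lemma \ref{hull}. Since
$\fk\subseteq\iota_J$, the alternative (\ref{dichotomy}) forces $J\in\cF$. So
$P^*\la\fk\ra P\to\iota$ is an epimorphism in $\oB$, and Proposition \ref{finite} applies to
$X=\iota$ and the tensor category $\C\boxtimes\C^{\rm rev}$. Each object of this category is a
quotient of some $(P\boxtimes P)^m$, which sends $\iota$ to $\iota\ra(P\ot P)^m$.
\end{proof}

\section{Reduced algebras}\label{Red}

If an element of a ring is sent to zero by one-sided multiplication, little follows for the other
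side. The next lemma shows that natural transformations do act like multiplications on both sides.
It plays the role of the fact that inner elements lie in the symmetric Martindale ring.

\begin{lemma}\label{two-sided}
Let $I$ be an ideal of $A$, let $z:V\la\iota_I\to\iota$ be a natural transformation with image $\fl$,
and let $L$ be a right ideal with $\fl L=0$. Then for each subobject $W\subseteq I$ in $\C$ there is
a subobject $U\subseteq A$ with
$$U\cdot I=W\cdot(\fl A)\qquad\text{and}\qquad U\cdot LI=0.$$
\end{lemma}
\begin{proof}
For $Y\in\F$ we have $YI=Y\ot_AI$. Using presentations by sums of objects of $\F$, we extend $z$ to
a natural transformation
$$z_N:V\ot(N\ot_AI)\longrightarrow N,\qquad N\in\A,$$
with $\im z_N=\fl N$. Put $q=z_A:V\ot I\to A$. Since $z_L=0$, naturality for the inclusion
$L\to A$ gives $q(V\ot LI)=0$.

Let $\lambda:A\to{}^*W\ot A$ be adjoint to the multiplication $W\ot A\to A$. It is a morphism in $\A$ with
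image in ${}^*W\ot I$. So we can form the morphism
$$\widetilde q:\ V\ot A\xrightarrow{\ V\ot\lambda\ }V\ot{}^*W\ot I\xrightarrow{\ z_{{}^*W\ot A}\ }{}^*W\ot A$$
in $\A$. By naturality of $z$ with respect to $\lambda$, the restriction of $\widetilde q$ to $V\ot I$ is
$\lambda q$. The adjoint $W\ot V\ot A\to A$ of $\widetilde q$ is right $A$-linear. Hence it is left
multiplication by a morphism $u:W\ot V\to A$ in $\hC$. For $U=\im u$ we obtain
$$U\cdot B=W\cdot q(V\ot B)\qquad\text{for all subobjects }B\subseteq I.$$
Now take $B=I$ and $B=LI$.
\end{proof}

\begin{theorem}\label{reduced}
If $A$ is reduced, then the annihilator $\fn$ of $A$ is a semiprime ideal of $\Lambda$.
\end{theorem}
\begin{proof}
Suppose that $\fk\fk\subseteq\fn$ and that $L=\fk A$ is nonzero. Then $\fk L=0$. Choose $\cF$ with
$AL\in\cF$. By Proposition \ref{generic} and Lemma \ref{negligible}(3), there is a natural transformation
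$z:V\la\iota_I\to\fk$, with $I\in\cF$, whose image $\fl$ coincides with $\fk$ in $\oB$.

Let $W$ and $U$ be as in Lemma \ref{two-sided}. Since $A$ is reduced, $U\cdot LI=0$ implies
$U\cdot I\cdot LI=0$, that is, $W\cdot(\fl A)\cdot LI=0$. This holds for all $W$, so
$I\cdot(\fl A)\cdot L\cdot I=0$. By (\ref{insert}), the product of the ideals $I$, $A\cdot(\fl A)$, $AL$ and $I$
is zero. Therefore $A\cdot(\fl A)\notin\cF$, and $(\fl A)\cap J=0$ for some $J\in\cF$ by (\ref{dichotomy}).
Applying $\fl$ to the module $J$, we get
$$\fl_JA=\fl J\subseteq(\fl A)\cap J=0 .$$
Thus $\fl_J\subseteq\fn$, and so $\fk\subseteq\fn$ in $\oB$.

By Proposition \ref{generic} again, there is an epimorphism $\iota\ra V'\to\sZ$ in $\oB$. It maps
$\fk\ra V'$ onto $\fk\sZ=\sZ^L$, and it maps $\fn\ra V'$ onto $\fn\sZ=0$. Hence $\sZ^L$ is negligible,
contrary to Lemma \ref{negligible}(2).
\end{proof}

\section{The Fundamental Theorem}\label{Fund}

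\begin{thm}\label{context}{\bf The comparison functor.} \em
Let $X$ be the right $\oL$-module corresponding to $A\in\A$. It is faithful and $T=\End(X)$. The
functors in (\ref{dia}) restrict to an adjunction
$$K=-\ot_TX:\Mod\text{-}T\to\Mod\text{-}\oL,\qquad\ol K=\Hom(X,-).$$
For $x\in X$ and $\varphi\in\Hom(X,\oL)$, write $x\varphi\in T$ for the map $y\mapsto x\varphi(y)$. Let
$\fa\subseteq T$ be the ideal spanned by all $x\varphi$, and $\fb\subseteq\oL$ the ideal spanned by all
$\varphi(x)$. A priori both may be zero. Recall that $X$ is {\em torsionless} if the maps $\varphi$
have no common kernel.
\end{thm}

\begin{thm}\label{main}{\bf Fundamental Theorem.}
Let $A$ be a semiprime algebra in the ind-completion of a finite tensor category, with algebra of
invariants $T$. Then the following are equivalent:
\begin{blist}
\item $T$ is semiprime and every nonzero right ideal of $A$ has nonzero invariants;
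\item $\oL$ is semiprime;
\item $\oL$ is semiprime and $X$ is a torsionless $\oL$-module.
\end{blist}
These conditions hold whenever $A$ is reduced.

Moreover, if they hold, then $\fa$ and $\fb$ have zero annihilators in $T$ and $\oL$, respectively.
The kernel and cokernel of the unit of $K\dashv\ol K$ are annihilated by $\fa$, and those of the counit
are annihilated by $\fb$.
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Suppose that $\fk\fk A=0$ and $L=\fk A\ne0$. The invariants $\Hom_\A(A,L)$ form a
nonzero right ideal of $T$. Each of its elements maps $L=\fk A$ into $\fk L=0$. So this right ideal has
square zero, a contradiction.

(b)$\Rightarrow$(c). For $Y\in\F$, the module $Y/\fn(Y)$ is projective over $\oL$. Let $L$ be the common
kernel of all morphisms $A\to Y/\fn(Y)$. Assume that $L\ne0$ and choose $\cF$ with $AL\in\cF$. We work in
$\oB$.

By Proposition \ref{generic}, the object $R=\iota/\fn$ has finite length, and its socle $S$ admits an
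epimorphism $\iota\ra V\to S$. Let $\fk\supseteq\fn$ represent the kernel of the adjoint morphism
$\iota\to S\ra V^*$; this kernel contains $\fn$ because $\fn S=0$. Then $\fk\ra V\to S$ is zero, and so
$\fk S=0$.

We claim that $\fk=\fn$ in $\oB$. Otherwise $\fk/\fn$ meets $S$, and we find
$\fn\subseteq\fl\subseteq\fk$ such that $\fl/\fn$ is not negligible but $\fl(\fl/\fn)$ is. For a suitable
$I\in\cF$, (\ref{rules}) gives
$$\fl_I\,\fl_I\subseteq(\fl\,\fl)_I\subseteq\fn .$$
Since $\fn$ is semiprime, $\fl_I\subseteq\fn$, a contradiction. Thus $R$ embeds in $S\ra V^*$.

The functor $\sZ$ is a quotient of some $\iota\ra V'$, and $\fn\sZ=0$. So $\sZ$ is a quotient of $R\ra V'$,
and hence a subquotient of $S\ra(V^*\ot V')$. Corollary \ref{semisimple}, applied to the right action
of $\C$, yields a monomorphism
$$\sZ\longrightarrow S\ra W\subseteq R\ra W .$$
By Lemma \ref{negligible}(3), it is represented by a natural transformation $\theta:\sZ_I\to R\ra W$ with
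negligible kernel.

Now consider $g:A\to Y'$ and $f:Y'\to Y$, where $Y,Y'\in\F$ and $\im f\subseteq YI$. The composite $fg$ maps
$A$ into $\sZ_I(Y)$, and $\theta_Yfg:A\to R(W\ot Y)$ vanishes on $L$ by the definition of $L$. This means
that $(\sZ^L)_I\subseteq\ker\theta$. Hence $\sZ^L$ is negligible, contrary to Lemma \ref{negligible}(2).

(c)$\Rightarrow$(a). For $0\ne x\in X$ there are $\varphi\in\Hom(X,\oL)$ and $\gamma\in\oL$ with
$\varphi(x)\gamma\varphi(x)\ne0$, and then $x\gamma\varphi(x)\ne0$. So $(x\gamma)\varphi$ is a nonzero element of
$T$ with image in $x\oL$. Thus every nonzero submodule of $X$ has nonzero invariants. If $0\ne t\in T$,
take $x=t(y)\neq0$. Then $t\circ(y\gamma)\varphi\circ t$ sends $y$ to $x\gamma\varphi(x)\ne0$. Hence $t\fa t\ne0$,
which shows that $T$ is semiprime and that $\fa$ has zero annihilator.

Reduced algebras satisfy (b) by Theorem \ref{reduced}.

If $\fb\gamma=0$, then $\varphi(X\gamma)=0$ for all $\varphi$, so $X\gamma=0$ and $\gamma=0$. As $\oL$ is semiprime,
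the left annihilator of $\fb$ is zero as well.

The last assertion holds in any Morita context (cf.\ \cite{Mu}). For a $\oL$-module $M$ and $m\in M$, the
element $m\varphi(x)$ is the image of $m\varphi(-)\ot x$ under the counit. If $\sum f_i(x_i)=0$ with
$f_i\in\Hom(X,M)$, then
$$\textstyle\bigl(\sum f_i\ot x_i\bigr)\varphi(x)=\bigl(\sum f_i\circ x_i\varphi\bigr)\ot x=0 .$$
For a $T$-module $N$, define $\beta:N\ot_TX\to N$ by $\beta(n\ot y)=n\cdot(y\varphi)$, and let $\eta$ be the unit. Then
$n\cdot(x\varphi)=\beta(\eta(n)(x))$ and $f\circ x\varphi=\eta(\beta(f(x)))$ for $f:X\to N\ot_TX$. So $x\varphi$ annihilates
the kernel and the cokernel of $\eta$.
\end{proof}

The following result extends the theorem of Kharchenko \cite{Kh75} and, for finite dimensional Hopf
algebras, that of Beidar and Torrecillas \cite{BT}.

\begin{theorem}\label{invariants}
\begin{zlist}
\item Let $B$ be a nonzero reduced algebra, not necessarily unital, in the ind-completion of a finite
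tensor category. Then $\Hom(\I,B)\ne0$.
\item Let $H$ be a finite dimensional Hopf algebra over any field, or a finite dimensional weak Hopf
algebra over an algebraically closed field. Let $A$ be an $H$-module algebra without nonzero nilpotent
elements. Then every nonzero $H$-stable subalgebra of $A$, with or without unit, contains a nonzero
invariant. This applies in particular to all nonzero $H$-stable one-sided ideals.
\end{zlist}
\end{theorem}
\begin{proof}
(1) Adjoin a unit to obtain the algebra $\I\oplus B$. A subobject with square zero maps to zero in $\I$,
so it lies in $B$ and vanishes. Thus $\I\oplus B$ is reduced, and Theorem \ref{main}(a) applies to its
ideal $B$.

(2) The subalgebra $B$ in question is reduced in the category of $H$-modules. For Hopf algebras the
assertion is therefore a special case of (1). The finite dimensional modules over a weak Hopf algebra form
a finite multitensor category. Its unit is a direct sum of simple objects $\I_i$, and each
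$\C_{ii}=\I_i\ot\C\ot\I_i$ is a finite tensor category (see \cite[Section 4.3]{EGNO}). For $i\ne j$, the
summand $B_{ij}=\I_i\ot B\ot\I_j$ has square zero and hence vanishes. So some $B_{ii}$ is nonzero, and (1)
gives $\Hom(\I_i,B)\ne0$.
\end{proof}

For groups acting on commutative domains, invariants are supplied by the norm. In general one
still has a degree bound which depends only on $H$.

\begin{corollary}\label{norm}
For each finite dimensional Hopf algebra $H$ there is an integer $N\ge1$ with the following property.
If $B$ is a nonzero $H$-submodule of an $H$-module algebra without nonzero nilpotent elements, then
$B^N$ contains a nonzero invariant.
\end{corollary}
\begin{proof}
Powers of a nonzero invariant are nonzero invariants. So it suffices to find $m$ such that some $B^j$
with $1\le j\le m$ always contains one, and then to take $N=m!$. Suppose that for each $m$ there is a
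counterexample $B_m\subseteq A_m$, and pick $0\ne b_m\in B_m$. Let $A$ be a non-principal ultraproduct of
the $A_m$, and put $b=(b_m)$ and $B=Hb$.

By Theorem \ref{invariants}, the subalgebra $\bigoplus_{j\ge1}B^jt^j$ of $A[t]$ has a nonzero invariant,
which we may take homogeneous. So some linear combination of products $(h_1b)\cdots(h_jb)$, with $j$
fixed, is a nonzero invariant. Since $H$ is finite dimensional, the same expression in $b_m$ is a nonzero
invariant for infinitely many $m$. This is a contradiction.
\end{proof}

\section{Hopf actions on domains}\label{Dom}

In the remaining sections $H$ is a Hopf algebra of finite dimension $n$, $\C$ is the category of finite
dimensional left $H$-modules, and $\Lambda$ is replaced by $A\#H$. As a right module over itself, $A\#H$ is
isomorphic to the object $H\ot A$ of $\A$.

We recall two published facts. The action on a right Ore domain $A$ extends to its division ring of
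fractions $Q(A)$ \cite{SV} (see also \cite[Theorem 2.14]{Sk19}). A division algebra with an $H$-action has
left and right dimension at most $n$ over its invariants \cite{BCF}.

\begin{theorem}\label{domains}
Let $A$ be an $H$-module algebra which is a domain, and put $T=A^H$.
\begin{zlist}
\item $A$ is a right Ore domain if and only if $T$ is.
\item In this case $Q(A)=A\ot_TQ(T)$ and $Q(A)^H=Q(T)$, and $A$ embeds in $T^n$ as a right $T$-module.
\item If $T$ is right noetherian, then $A$ is a finitely generated right $T$-module, and hence right
noetherian.
\item If $T$ satisfies a polynomial identity, then so does $A$, and its PI degree is at most $n$ times
that of $T$.
\end{zlist}
\end{theorem}
\begin{proof}
(1) Let $A$ be right Ore and let $s,t\in T$ be nonzero. The $H$-stable right ideal $\{a\mid sa\in tA\}$ is
nonzero, so it contains a nonzero invariant $a$. If $sa=tb$, then $b$ is invariant since $A$ is a domain.
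Hence $sT\cap tT\ne0$.

Conversely, let $T$ be right Ore. Any two nonzero $H$-stable right ideals meet $T$, and so they meet each
other. Thus $A$ is a uniform object of $\A$. By Corollary \ref{uniform}, $A\#H$ has finite right uniform
dimension. As $A\#H$ is a free left $A$-module, independent right ideals of $A$ generate independent right
ideals of $A\#H$. So the domain $A$ has finite right uniform dimension and is right Ore.

(2) For $q\in Q(A)$, the right ideal $\{a\in A\mid(Hq)a\subseteq A\}$ is nonzero because $Hq$ is finite
dimensional. It is $H$-stable by the identity
$y\,(ha)=\sum h_{(2)}\bigl((S^{-1}(h_{(1)})y)\,a\bigr)$. So it contains some nonzero $t\in T$. Then
$q=(qt)t^{-1}$ with $qt\in A$, and $qt\in T$ if $q$ is invariant. This proves the two equalities. By
\cite{BCF}, the right $T$-module $A$ has rank at most $n$.

Now apply Theorem \ref{main} to $\C^{\rm rev}$. It shows that $A$ is a torsionless left module over the image
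$\oL$ of $A\#H$ in $\End_k(A)$, and that the trace ideal $\fb$ has zero annihilator. For a module map
$\varphi:A\to\oL$, the operator $\tau=\varphi(1)$ satisfies $h\tau=\ve(h)\tau$ for all $h\in H$. Hence $\tau$ is a
right $T$-linear map $A\to T$. Moreover, $\fb$ is the sum of the sets $A\tau$.

If $0\ne a\in A$, then $\psi(a)\ne0$ for some module map $\psi:A\to\oL$. So $\psi(\fb a)=\fb\,\psi(a)\ne0$, and
$\tau(a)\ne0$ for some $\tau$. The maps $\tau$ thus have no common kernel. Since $A$ is torsion-free of rank at
most $n$, at most $n$ of them have no common kernel.

(3) A right noetherian domain is right Ore, so this follows from (2).

(4) By Posner's theorem, $T$ is an Ore domain and $Q(T)$ has the same PI degree. By (2), $Q(A)$ embeds in a
matrix ring of size at most $n$ over $Q(T)$.
\end{proof}

\section{Outer actions}\label{Gal}

Let $A$ be {\em $H$-prime}, that is, $A\ne0$ and products of nonzero $H$-stable ideals are nonzero. Then
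$\cF$ is the set of all nonzero $H$-stable ideals. By Lemma \ref{negligible}(1), $\iota$ has no nonzero
negligible subfunctor, and by adjunction neither has any $V\la\iota=\iota\ra V$.

\begin{thm}\label{outer}{\bf Definition.} \em
The action is {\em outer} if every $A$-bimodule map $I\to A\#H$ with $I\in\cF$ is a scalar multiple of the
inclusion. Equivalently, the centraliser of $A$ in $Q\#H$ is $k$, where $Q$ is the symmetric Martindale ring
of quotients with respect to $\cF$. So this is X-outerness in the sense of \cite{Mi}, together with the
condition that the extended centroid is $k$.

A $T$-subbimodule $U\subseteq A$ is {\em closed} if $\fa x\fa\subseteq U$, with $x\in A$ and $\fa$ a nonzero ideal
of $T$, implies $x\in U$.
\end{thm}

\begin{lemma}\label{full}
Suppose the action is outer.
\begin{zlist}
\item The subobjects of $V\la\iota$ in $\oB$ are the $V_0\la\iota$ with $V_0\subseteq V$.
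\item Each nonzero $\fk\subseteq\iota$ contains some $\iota_I$ with $I\in\cF$. Moreover $\fn=0$, and the
conditions of Theorem \ref{main} hold.
\item Each nonzero ideal $\fa$ of $T$ has zero left and right annihilator in $A$.
\end{zlist}
\end{lemma}
\begin{proof}
(1) For $M,N\in\A$, restriction to $1\ot M$ identifies $\Hom_\A(H\ot M,N)$ with the space of right $A$-linear
maps $M\to N$. Put $\Lambda=A\#H$. The natural transformations $H\la\iota_I\to\iota$ are therefore the
$(\Lambda,A)$-bimodule maps $\Lambda\ot_AI\to\Lambda$, that is, the $A$-bimodule maps $I\to\Lambda$. By Lemma
\ref{negligible}(3) and outerness, the canonical map
$$\Hom_\C(V,\I)\longrightarrow\Hom_{\oB}(V\la\iota,\iota)$$
is bijective for $V=H$. Both sides are left exact in $V$, so it is bijective for all $V$. By duality, the exact
functor $V\mapsto V\la\iota$ is full. By Proposition \ref{generic}, each subobject of $V\la\iota$ is the image of a
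morphism $W\la\iota\to V\la\iota$, and (1) follows.

(2) By (1), $\iota$ is simple in $\oB$. A nonzero $\fk$ is not negligible, so it contains some $\iota_I$. Since
$\iota_IA=I\ne0$ and $\iota_I\iota_J\ne0$ for $I,J\in\cF$, we get $\fn=0$ and $\Lambda$ is prime.

(3) The nonzero functor $\sZ^{\fa A}$ contains some $\iota_I$. Applying both to the module $A$ gives
$I\subseteq T\fa A=\fa A$. The left annihilator of $I$ is an $H$-stable ideal, and so it is zero. Hence the left
annihilator of $\fa$ is zero, and in particular $T$ is prime. The right annihilator of $\fa$ is an $H$-stable
right ideal which meets $T$ trivially. It is zero by Theorem \ref{main}(a).
\end{proof}

For $V\in\C$, consider the $T$-bimodule $M_V=\Hom_\A(A,V\ot A)=(V\ot A)^H$.

\begin{proposition}\label{subbimodules}
Suppose the action is outer, and let $U\subseteq M_V$ be a $T$-subbimodule. There are a submodule
$V_0\subseteq V$, an ideal $I\in\cF$ and a nonzero ideal $\fa$ of $T$ with
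$$\fa\,M_{V_0}\,\fa\subseteq U\subseteq M_{V_0},\qquad V_0\ot I\subseteq\textstyle\sum_{u\in U}u(A).$$
Moreover, $M_{V_0}\subseteq M_{V_1}$ implies $V_0\subseteq V_1$ for all submodules $V_0,V_1$ of $V$.
\end{proposition}
\begin{proof}
Define $F\subseteq V\la\iota$ by letting $F(Y)$ be the sum of the images of the morphisms $(V\ot g)u$, where
$u\in U$ and $g:A\to Y$. By Lemma \ref{full}(1), $F=V_0\la\iota$ in $\oB$ for some $V_0\subseteq V$. The image of $F$ in
$(V/V_0)\la\iota$ is negligible, hence zero. So for some $I\in\cF$ we have
$$V_0\ot YI\subseteq F(Y)\subseteq V_0\ot Y\qquad\text{for all }Y\in\F.$$
Taking for $g$ a monomorphism gives $U\subseteq M_{V_0}$. Applying an epimorphism $Y\to A$ gives
$V_0\ot I\subseteq\sum_{u\in U}u(A)$.

Let $\fa$ be the ideal of $T$ spanned by the composites $hg$, where $Y\in\F$, $h:Y\to A$, and $g:A\to Y$ has image
in $YI$. It is nonzero because $\sZ_I\ne0$ and $\fn=0$. Let $hg$ and $h'g'$ be two such composites, passing through
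$Y$ and $Y'$, and let $m\in M_{V_0}$. The morphism $(V\ot g)\,m\,h'$ maps $Y'$ into $F(Y)$. Since $Y'$ is finitely
generated and projective, this morphism is a finite sum $\sum(V\ot g_i)\,u_i\,h_i$ with $u_i\in U$, $g_i:A\to Y$ and
$h_i:Y'\to A$. Therefore
$$(hg)\cdot m\cdot(h'g')=\textstyle\sum(hg_i)\cdot u_i\cdot(h_ig')\in U.$$

Finally, $\sZ$ contains some $\iota_J$ with $J\in\cF$. So the images of the morphisms $A\to V_0\ot A$ generate a
submodule containing $V_0\ot J$. This proves the last assertion.
\end{proof}

For a right coideal subalgebra $E$ of $H$, put $E^+=E\cap\ker\ve$ and $A^E=\{a\in A\mid E^+a=0\}$. By Skryabin
\cite[Section 6]{Sk07}, the assignment $E\mapsto HE^+$ is a bijection from the right coideal subalgebras of $H$
onto the left ideals of $H$ which are coideals.

\begin{theorem}\label{galois}
Let a finite dimensional Hopf algebra $H$ act on an $H$-prime algebra $A$, and suppose the action is outer. Then
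$E\mapsto A^E$ is an inclusion reversing bijection between
\begin{zlist}
\item the right coideal subalgebras of $H$, and
\item the closed subrings of $A$ containing $A^H$.
\end{zlist}
\end{theorem}
\begin{proof}
Let $V=H^*$ with the action $(hf)(g)=f(S^{-1}(h)g)$. The map
$$\rho:A\to H^*\ot A=\Hom_k(H,A),\qquad\rho(a)(g)=ga,$$
is an algebra homomorphism, and it induces an isomorphism of $T$-bimodules $A\cong M_V$. The submodules of $V$ are
the spaces $V_0=L^\perp$, where $L$ is a left ideal of $H$. The bimodule $M_{V_0}$ corresponds to
$A(L)=\{a\mid La=0\}$.

As $H$ acts by $T$-bimodule maps, $A(L)$ is closed by Lemma \ref{full}(3). By Proposition \ref{subbimodules},
$L\mapsto A(L)$ is a bijection from the left ideals of $H$ onto the closed $T$-subbimodules of $A$.

If $L$ is a coideal, then $V_0$ is a unital subalgebra of $H^*$, and $A(L)=\rho^{-1}(V_0\ot A)$ is a subring
containing $T$. Conversely, let $U=A(L)$ be a subring containing $T$. Then $\ve\in V_0$. By Proposition
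\ref{subbimodules}, $\rho(U)(1\ot A)\supseteq V_0\ot I$ for some $I\in\cF$, and so
$$V_0\ot A\supseteq\rho(U)\rho(U)(1\ot A)\supseteq\rho(U)(1\ot I)(V_0\ot1)\supseteq V_0V_0\ot I^2 .$$
Since $I^2\ne0$, the space $V_0$ is a subalgebra and $L$ is a coideal. It remains to note that $A(HE^+)=A^E$.
\end{proof}

\begin{remark}\em
Every finite dimensional $H$ has outer actions. Let $A$ be the tensor algebra on an $H$-module of dimension at least
two, and suppose that $H$ acts faithfully on $A$. Then $A$ is its own symmetric Martindale ring \cite{Kh78}.

Let $z=\sum a_i\#h_i\ne0$ centralise $A$. We may assume that the $a_i$ are homogeneous of the same degree $m$ and that
the $a_i$, as well as the $h_i$, are linearly independent. For $0\ne w\in A_m$, the equation $wz=zw$ reads
$$\textstyle\sum w\ot a_i\ot h_i=\sum a_i\ot h_{i(1)}w\ot h_{i(2)}\quad\text{in }A_m\ot A_m\ot H.$$
The map $h\ot w\mapsto\sum h_{(1)}w\ot h_{(2)}$ is bijective, so the $a_i$ span $kw$. As $w$ is arbitrary, $m=0$ and
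$z\in H$. Now $za=\ve(z)a$ for the action of $z$ on all $a\in A$, whence $z\in k$. Thus Theorem \ref{galois} applies
to all faithful linear actions on free algebras of rank at least two.
\end{remark}

\end{document}
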